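# Order and Gaps, Separately: Nash Welfare under Ordered and Lexicographic Valuations

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximizing Nash welfare under additive valuations is APX-hard, and exact maximization is NP-hard already for two agents. Aggarwal, Vaish, and Yadav recently showed that both obstacles disappear when the valuations are *ordered* (all agents rank the goods alike) and also *lexicographic* (each good outweighs all worse goods together). We show that each assumption removes one obstacle on its own.

Our main result is a polynomial-time approximation scheme (PTAS) for weighted Nash welfare under **all ordered additive valuations**. It needs no gaps between values, and it extends to any constant number of rankings. The best previous ratio for this class was the ratio of about $0.692$ known for general additive valuations.

Our second result is an exact polynomial-time algorithm for any constant number of agents with **arbitrary lexicographic valuations**, even with ties. It needs no common order. This case was left open by Aggarwal, Vaish, and Yadav.

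Finally, we show that neither running time can be improved qualitatively. Under Gap-ETH, ordered additive valuations admit no efficient PTAS. Exact maximization is W[1]-hard in the number of agents even for ordered doubling valuations, which answers another of their questions.

## 1 Introduction

The Nash welfare of an allocation of indivisible goods is the geometric mean of the agents' utilities, possibly with weights. For additive valuations, two separate obstacles stand in the way of maximizing it. With many agents, the problem is APX-hard [17]. The best known ratio is $e^{-1/e}\approx0.692$ [3, 12], recently improved by a very small constant for equal weights [23]. With just two agents, exact maximization is NP-hard because it contains Partition.

Aggarwal, Vaish, and Yadav [1] studied lexicographic valuations, in which each good is worth more than all worse goods combined. For instances that are also ordered, they gave an efficient PTAS (EPTAS) for equal weights and an exact algorithm for a constant number of agents. They also gave an exact algorithm for doubling valuations. Each of these results uses the gaps together with a further assumption, which leaves a basic question:

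> *Which structure makes Nash welfare tractable: the common order, or the large gaps?*

We show that a common order suffices for approximation and that large gaps suffice for exact computation with few agents.

### 1.1 Our results

Below, $n$ is the number of agents, $m$ the number of goods, and $L$ the input length. Table 1 omits factors polynomial in $L$.

| Domain | Previously known | Algorithm | Lower bound |
|---|---|---|---|
| Ordered additive, any $n$ | about $0.692$; EPTAS if also lexicographic and unweighted | PTAS (Th. 1) | no EPTAS (Th. 4) |
| Lexicographic, constant $n$ | polynomial if also ordered or doubling | $2^{O(n^2)}m^{O(n)}$ (Th. 2) | W[1]-hard (Th. 3) |
| Weakly lexicographic, constant $n$ | open | $m^{O(n^2)}$ (Th. 2) | W[1]-hard (Th. 3) |

*Table 1: Summary. The algorithms allow weights. The lower bounds hold for equal weights.*

**An approximation scheme from order alone (Section 3).** If the agents use $k$ rankings in total, we compute a $(1-\varepsilon)$-approximation to the weighted Nash welfare in time $m^{O_\varepsilon(k)}\mathrm{poly}(L)$. The values are otherwise arbitrary. For equal weights, the proof also shows that the integrality gap of the configuration LP tends to $1$ whenever $k=o(n/\log m)$.

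**An exact algorithm from gaps alone (Section 4).** We solve every lexicographic instance in time $2^{O(n^2)}m^{O(n)}\mathrm{poly}(L)$. This settles the open entry in Table 1 of [1]. The algorithm also handles ties, an extension asked for in [1].

**Limits of both algorithms (Section 5).** The authors of [1] ask whether ordered or doubling instances can be solved in time $f(n)\,\mathrm{poly}(m)$. Unless FPT = W[1], the answer is no, even when both restrictions hold. Under the Exponential Time Hypothesis (ETH), our exponent $O(n)$ is optimal up to a logarithmic factor. We also show that the exponent of our PTAS must grow with $1/\varepsilon$ under Gap-ETH.

### 1.2 Why ordered valuations?

Ordered valuations describe agents who agree on which goods are better but disagree on how much better. They are a standard domain in fair division and are the worst case for maximin shares [5]. The class is much richer than ordered lexicographic valuations, where the first $n$ goods go to distinct agents and the rest contribute little. In a general ordered instance, one agent may depend on a single good while another needs thousands of small ones.

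### 1.3 Overview of Our Techniques

**Shifting along a ranking.** Rounding the configuration LP loses value only on agents whose fractional solution mixes bundles of different shapes. We make such agents rare. We group the fractional demands into blocks of geometrically growing size along each ranking, and serve each block from the preceding one. This replaces the supply constraints for bundles of several goods by $O_\varepsilon(k\log m)$ constraints.

Agents who depend on one good cannot afford the slack that shifting needs, so we keep their assignments as an exact matching. At a vertex of the resulting LP, only $O_\varepsilon(k\log m)$ agents can lose value in the rounding.

**Guessing the heavy agents.** That loss is negligible unless it falls on agents of large weight. There are $O_\varepsilon(k\log m)$ such agents, and we guess the shapes of their bundles. Guessing their utilities naively would take superpolynomial time. The LP dual predicts them well enough that polynomially many guesses suffice.

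**Counting locally optimal states.** The exact algorithm is a dynamic program that discards partial allocations admitting an improving exchange. We attach a short signature to each surviving state. If two states with the same signature differed, two agents who exchange goods between them would have to gain together or lose together. This would produce a Pareto improvement.

**Hardness.** Two agents can have many exactly tied optimal allocations, which lets them represent a variable. Much smaller goods report the variable's value to other agents. The concavity of the logarithm then tests constraints between variables.

### 1.4 Related Work

**Algorithms for Nash welfare.** Cole and Gkatzelis [7] gave the first constant-factor approximation. The strongest hardness results are in [13, 24]. For unrestricted additive valuations, the configuration LP has gap $e^{1/e}$ with weights and at least $2^{1/4}$ without [4]. Approximation schemes were known for identical additive valuations and for a constant number of agents [14, 20].

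**Lexicographic valuations.** NP-hardness for many agents is shown in [1, 8]. The paper [1] also proves APX-hardness and gives a $(1/\sqrt2-\varepsilon)$-approximation. Its exact algorithms cover other concave objectives, which we do not treat. Weakly lexicographic valuations are studied in [10].

**Techniques we build on.** Our final rounding is that of Shmoys and Tardos [22], as applied to Nash welfare by Feng and Li [12]. Its analysis uses a water-level bound in the style of [7, 11]. Geometric grouping goes back to Karmarkar and Karp [16]. Sparse vertices of polytopes with few side constraints are used in [15], and guessing logarithmically many quantities with a bounded sum is used in [6]. Testing Pareto optimality by exchange cycles appears in [2]. Lemma 7 is related to the mutual-exclusion argument of [1], and the anchor goods in Section 5.1 adapt the signature goods of that paper.

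### 1.5 Organization

Section 2 gives definitions. Sections 3 and 4 present the two algorithms, and Section 5 proves the lower bounds.

## 2 Preliminaries

**Problem instance.** There are agents $[n]$, a set $M$ of $m\ge2$ goods, additive valuations $v_i$ with nonnegative rational values, and rational weights $w_i>0$ summing to $1$. The weighted Nash welfare of an allocation $A$ is $\prod_i v_i(A_i)^{w_i}$. We write $\mathrm{OPT}$ for the maximum of its logarithm. We assume that some allocation gives everyone positive utility, which a bipartite matching can test. Goods that nobody values are deleted. The *Nash product* is $\prod_i v_i(A_i)$.

**Ordered valuations.** Rankings $\succ_1,\dots,\succ_k$ of $M$ *cover* an instance if, for every agent $i$ and good $g$, there is an index $r=r(i,g)$ such that
$$g'\succ_r g\quad\Longrightarrow\quad v_i(g')\ge v_i(g).$$
This holds in particular if each agent's values are nonincreasing along one of the $k$ rankings. An instance is *ordered* if one ranking covers it. In that case, sorting the goods by $\sum_i v_i(g)$ finds such a ranking.

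**Lexicographic valuations.** A valuation is *weakly lexicographic* if every good is worth at least the total value of all goods of strictly smaller value. The lexicographic valuations of [1] are weakly lexicographic and have no ties. A valuation is *doubling* if each good is worth at least twice the next one.

**Computational model.** All algorithms are deterministic. As in [1], the exact algorithm must compare the welfare of candidate allocations. This takes polynomial time when the weights are equal or are given in unary. For weights given in binary, we count each such comparison as one step.

## 3 An Approximation Scheme for Ordered Valuations

**Theorem 1 (Approximation scheme).** *For every $\varepsilon>0$ there is a constant $c(\varepsilon)$ with the following property. Given an additive instance and $k$ rankings that cover it, one can compute in time $m^{c(\varepsilon)k}\mathrm{poly}(L)$ an allocation whose weighted Nash welfare is at least $1-\varepsilon$ times the optimum.*

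Fix $\varepsilon\le1/10$ with $1/\varepsilon$ an integer. We find an allocation of logarithmic welfare at least $\mathrm{OPT}-O(\varepsilon\ln\frac1\varepsilon)$, and the theorem follows by rescaling $\varepsilon$.

In this section, a *bundle* of agent $i$ is a nonempty set of goods that $i$ values positively. A bundle $S$ is *splittable* if its best good is worth at most $(1-\varepsilon)v_i(S)$. We then fix a partition $S=S^1\cup S^2$ with both parts worth at least $\varepsilon v_i(S)$. To obtain one, add goods to $S^1$ in decreasing order of value until it reaches $\varepsilon v_i(S)$.

### 3.1 Rounding fractional claims

A *claim* of agent $i$ consists of a good $g$, a positive mass, and a *nominal value* in $(0,v_i(g)]$. The claims of $i$ *represent* a distribution $y$ over bundles if, for every $a$, their total mass at nominal value $a$ equals $\mathbb E_{S\sim y}|\{g\in S:v_i(g)=a\}|$.

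**Lemma 1 (Rounding).** *Suppose the claims on each good have total mass at most $1$. In polynomial time, one can compute an explicit distribution over allocations in which the utility $U_i$ of each agent satisfies the following.*

*(a) If the claims of $i$ represent $y$, then $\mathbb E\ln U_i\ge\mathbb E_{S\sim y}\ln v_i(S)-1$.*

*(b) The term $-1$ can be dropped if $y$ is supported on one bundle, or only on singletons.*

*(c) Suppose the claims of $i$ consist of one unit of mass at each of the nominal values $a_1,\dots,a_q\ge\beta$, together with claims of nominal value at most $\beta$ whose mass-weighted value is at least $D$. Then always $U_i\ge a_1+\dots+a_q+D-\beta$.*

*Proof.* Lay the claims of agent $i$ along $[0,\infty)$ in nonincreasing order of nominal value, with lengths equal to their masses. Let $\phi(s)$ be the nominal value at position $s$, and let $\phi=0$ after the last claim. Call $[t-1,t)$ the $t$-th *slot* of $i$.

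The overlaps of claims with slots form a fractional matching in a bipartite multigraph between slots and goods. Decompose it into polynomially many matchings, and assign unmatched goods arbitrarily. Let $Z_t$ be the nominal value received in slot $t$. It is distributed as $\phi(s)$ for a uniform point $s$ of the slot. Since $\phi$ is nonincreasing,
$$U_i\ge\sum_t Z_t,\qquad Z_t\ge\int_t^{t+1}\phi .\tag{1}$$

For (b), either $\phi$ is constant on every slot or only the first slot is used. For (c), the first $q$ slots give $a_1+\dots+a_q$, and the others give at least $\int_{q+1}^\infty\phi\ge D-\beta$.

For (a), the total mass is at least $1$, so some $h>0$ satisfies $\int_0^\infty\min(\phi/h,1)=1$. Up to a null set, $\phi>h$ only on $[0,1)$. Write $\ln^+z=\max(\ln z,0)$. Positive numbers $z_g$ satisfy
$$\ln\sum_g z_g\le\ln\Big(\sum_g\min(z_g,1)\prod_g\max(z_g,1)\Big)\le\sum_g\min(z_g,1)-1+\sum_g\ln^+z_g,$$
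where the product multiplies the whole sum. Taking $z_g=v_i(g)/h$ and averaging over $y$ gives
$$\mathbb E_y\ln v_i(S)\le\ln h+\mathbb E\ln^+(Z_1/h).$$

Put $\xi=\min(Z_1/h,1)$ and $\rho=1-\mathbb E\xi=\int_1^\infty\phi/h$. By (1), $U_i\ge\max(Z_1,\rho h)$. Therefore
$$\ln U_i\ge\ln h+\ln^+(Z_1/h)+\ln\max(\xi,\rho).$$
If $\rho=0$, the last term vanishes. Otherwise, $\ln z\ge-(1-z)/z$ shows that it is at least $-(1-\xi)/\rho$, whose expectation is $-1$. ∎

### 3.2 The configuration LP and the heavy agents

**The relaxation.** For a bundle $S$ whose best good has value $a$, round every value in $S$ down to a multiple of $\varepsilon a/m$. Let $\ell_i(S)$ be the logarithm of the rounded sum, rounded down to a multiple of $\varepsilon/2$. Then
$$\ln v_i(S)-2\varepsilon\le\ell_i(S)\le\ln v_i(S).$$
The configuration LP [12] chooses a distribution $y_i$ over bundles for each agent, using each good with total probability at most $1$. It maximizes $\sum_i w_i\mathbb E_{y_i}\ell_i(S)$.

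This LP has a formulation of size $\mathrm{poly}(L,1/\varepsilon)$. Bundles correspond to paths in an acyclic graph that first selects the best good and then scans the other goods while recording the rounded sum. Distributions correspond to unit flows. We can therefore compute an optimal solution of polynomial support.

We can also compute dual prices $\pi_g\ge0$ and numbers $s_i$ such that
$$w_i\ell_i(S)-\pi(S)\le s_i\quad\text{for all }i,S,\qquad \sum_g\pi_g+\sum_i s_i=\mathrm{LP}.\tag{2}$$
Lemma 1(a) gives $\mathrm{LP}\le\mathrm{OPT}+1$.

**Heavy and light agents.** Let $T=k\lceil(3/\varepsilon)\ln(2m)\rceil$. Among the numbers $\varepsilon^j/T$ with $1\le j\le1/\varepsilon$, choose $\theta$ so that the agents with weight in $[\varepsilon\theta,\theta)$ have total weight at most $\varepsilon$. This is possible because these intervals are disjoint. An agent is *heavy* if $w_i\ge\theta$, and *light* otherwise. There are at most $1/\theta=O_\varepsilon(k\log m)$ heavy agents.

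**The guess.** Fix an optimal allocation $O$ with utilities $u_i$, and remove from each $O_i$ the goods that $i$ does not value. For each heavy agent, we guess whether $O_i$ is splittable. If it is not, we call the agent *single*. If it is, we call the agent *profiled* and also guess:

- the power of two $V_i$ with $V_i/2<u_i\le V_i$;
- the values of the goods in $O_i$ worth more than $\varepsilon V_i$, each rounded down to a multiple of $\varepsilon^2V_i$, which we call the agent's *requests*;
- the total value of the other goods in $O_i$, rounded down to a multiple $D_i$ of $\varepsilon V_i$.

There are fewer than $1/\varepsilon$ requests, and each is at least $\varepsilon V_i$. The requests and $D_i$ sum to at least $u_i-2\varepsilon V_i$.

**Lemma 2.** *One can list $m^{O_\varepsilon(k)}$ guesses that include the correct one.*

*Proof.* Given $V_i$, the number of choices for agent $i$ depends only on $\varepsilon$. It remains to locate the numbers $V_i$.

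Let $\delta_i=s_i+\pi(O_i)-w_i\ell_i(O_i)$. By (2), $\delta_i\ge0$ and $\sum_i\delta_i\le\mathrm{LP}-\mathrm{OPT}+2\varepsilon\le2$.

Let $\kappa=1+\ln(1/\varepsilon)$, and suppose $O_i$ is splittable. Then $\ell_i(O_i^1)\ge\ell_i(O_i)-\kappa$. Applying (2) to $O_i^1$ gives $\pi(O_i^2)\le\delta_i+w_i\kappa$. The same bound holds for $\pi(O_i^1)$. Since $s_i-w_i\ell_i(O_i)=\delta_i-\pi(O_i)$, we obtain
$$|\ln u_i-s_i/w_i|\le\delta_i/w_i+2\kappa+1 .$$
Summed over the profiled agents, the right side is $O(\kappa/\theta)$. Hence the integer vector $(\log_2V_i)_i$ has at most $1/\theta$ coordinates and lies within $\ell_1$-distance $O(\kappa/\theta)$ of a known point. There are $2^{O(\kappa/\theta)}=m^{O_\varepsilon(k)}$ such vectors. ∎

For each guess we solve a modified program, Guess-LP, and skip the guess if the program is infeasible.

- A light agent chooses a distribution over bundles.
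- A single agent chooses a distribution over singletons.
- Each request $a$ of a profiled agent $i$ chooses a distribution over goods with $v_i(g)\ge a$.
- Each profiled agent also chooses *small-good variables* $z_{ig}\ge0$ on goods with $0<v_i(g)\le\varepsilon V_i$, subject to
$$\sum_g v_i(g)z_{ig}\ge D_i.\tag{3}$$

Each good is used at most once in total. The objective is $\sum w_i\mathbb E\ell_i$ over the agents that are not profiled. For the correct guess, $O$ shows that the optimum is at least
$$\sum_{i\text{ not profiled}}w_i\ln u_i-4\varepsilon.\tag{4}$$

### 3.3 Shifting demands along the rankings

Take an optimal solution of Guess-LP with polynomial support. We modify the distributions of the light agents in three steps.

**Step 1: Singletons.** Replace each bundle that is not splittable by its best good.

**Step 2: Heads.** Let $\mu_r(g)\le1$ be the total probability of the splittable bundles $S\ni g$ of light agents $i$ with $r(i,g)=r$. The *head* $P_{r,0}$ is the shortest prefix of $\succ_r$ of $\mu_r$-mass at least $1$, or all of $M$ if there is no such prefix. Its mass is at most $2$.

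*Convert* each splittable bundle $S$ of a light agent $i$ that contains some good $g\in P_{r(i,g),0}$. To do so, move half of its probability to the best good of $S^1$ and half to the best good of $S^2$.

**Step 3: Blocks.** Define $\mu'_r$ like $\mu_r$, using only the splittable bundles that remain. It vanishes on $P_{r,0}$. Lay the goods along a line in the order $\succ_r$, giving $g$ an interval of length $\mu'_r(g)$. Cut the line into blocks $b=1,2,\dots$ of lengths $(1+\varepsilon)^{b-1}/2$; the last block may be shorter. Over all rankings, there are at most $T$ blocks.

For $\mu'_r(g)>0$, let $\lambda_{r,b}(g)$ be the fraction of the interval of $g$ that lies in block $b$. For $b\ge1$, let $P_{r,b}=\{g:\lambda_{r,b}(g)>0\}$. By construction,
$$g\in P_{r,b},\ g'\in P_{r,b-1}\quad\Longrightarrow\quad g'=g\ \text{ or }\ g'\succ_r g.\tag{5}$$

Finally, split the probability of each remaining splittable bundle $S$ among $S,S^1,S^2$ in the proportions $1-2\varepsilon,\varepsilon,\varepsilon$. Call the resulting bundles *shifted*. All other bundles now used by light or single agents are singletons, and we call them *direct*.

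**The shifted program.** Shift-LP has the following nonnegative variables:

- $y_{i,g}$ for each direct singleton, and $y_{i,S}$ for each shifted bundle;
- a *supply* $\sigma_{r,b,g}$ for each $b\ge0$ and $g\in P_{r,b}$;
- the request variables and small-good variables of Guess-LP;
- a slack for each good.

It has three kinds of *node equations*. The $y$-variables of each agent that is not profiled sum to $1$. The variables of each request sum to $1$. For each good, its direct, supply, request, small-good and slack variables sum to $1$. Shifted bundles do not occur in the equations of the goods.

The *side constraints* are (3) and, for each block $(r,b)$ with $b\ge1$,
$$\sum_{(i,S)\text{ shifted}}y_{i,S}\sum_{g\in S:\ r(i,g)=r}\lambda_{r,b}(g)\ \le\sum_{g'\in P_{r,b-1}}\sigma_{r,b-1,g'}.\tag{6}$$
The objective is again $\sum w_i\mathbb E\ell_i$.

**Lemma 3.** *Shift-LP is feasible, and its optimum is at least that of Guess-LP minus $O(\varepsilon\ln\frac1\varepsilon)$.*

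*Proof.* Use the distributions obtained in Step 3, and keep the variables of the heavy agents. Set $\sigma_{r,0,g}=\mu_r(g)/2$ on the head, and $\sigma_{r,b,g}=\lambda_{r,b}(g)\mu'_r(g)$ for $b\ge1$.

The converted bundles now use at most half of their former share of each good. The head supplies fit in the other half, because every bundle counted in $\mu_r$ on $P_{r,0}$ was converted. The other supplies use exactly the former share of the remaining splittable bundles. Hence the equations of the goods hold with nonnegative slacks.

The left side of (6) is $1-\varepsilon$ times the length of block $b$. If $b\ge2$, the preceding block is full, so the right side is at least $1/(1+\varepsilon)$ times that length. If $b=1$, the existence of the block implies that the head has mass at least $1$, so the right side is at least $1/2$. Thus (6) holds.

We now bound the loss in $\sum w_i\mathbb E\ln v_i$. Step 1 loses at most $2\varepsilon$. Step 2 converts bundles of total probability at most $2k$. Each belongs to an agent of weight below $\theta$ and retains at least an $\varepsilon/m$ fraction of its value. This loses at most $2k\theta\ln(m/\varepsilon)\le2\theta T\le2\varepsilon$. Step 3 loses at most $2\varepsilon\ln(1/\varepsilon)$. Passing back from $\ln v_i$ to $\ell_i$ loses at most $2\varepsilon$. ∎

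### 3.4 Rounding a vertex

**Lemma 4.** *Let $T'\le T+1/\theta$ be the number of side constraints. At a vertex of Shift-LP, at most $2T'$ shifted variables lie strictly between $0$ and $1$.*

*Proof.* Every variable occurs, with coefficient $1$, in one or two node equations. Let $F_1$ and $F_2$ be the numbers of fractional variables of these two kinds. Let $\nu$ be the number of node equations that contain a fractional variable.

At a vertex, the columns of the fractional variables are linearly independent, so $F_1+F_2\le\nu+T'$. Each of the $\nu$ equations has right side $1$ and therefore contains at least two fractional variables. This gives $2\nu\le F_1+2F_2$. Together, the two inequalities imply $F_1\le2T'$. Shifted variables are of the first kind. ∎

*Proof of Theorem 1.* For each guess, compute an optimal vertex of Shift-LP and turn it into claims.

- A direct or small-good variable becomes a claim on its good, at the true value.
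- A request variable becomes a claim on its good, at the value of the request.
- For a shifted bundle $(i,S)$, take each $g\in S$, with $r=r(i,g)$, and each block $b$. Spread mass $y_{i,S}\lambda_{r,b}(g)$ over $P_{r,b-1}$ in proportion to the supplies, at nominal value $v_i(g)$.

The last claims are valid by (5) and the definition of a cover. By (6), each good receives total mass at most $1$. The claims of each agent that is not profiled represent its distribution in Shift-LP. Apply Lemma 1, and consider the correct guess.

A profiled agent receives at least $u_i-3\varepsilon V_i\ge(1-6\varepsilon)u_i$, by Lemma 1(c).

Any other agent without a fractional shifted variable uses either one bundle or only singletons. By Lemma 1(b), it loses nothing in expectation.

The remaining agents are light, and there are at most $2(T+1/\theta)$ of them. By the choice of $\theta$, their total weight is at most
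$$\varepsilon+2(T+1/\theta)\,\varepsilon\theta\le5\varepsilon .$$
By Lemma 1(a), each of them loses at most $1$ in expected logarithmic utility.

Combining these bounds with (4) and Lemma 3, the expected logarithmic welfare is at least $\mathrm{OPT}-O(\varepsilon\ln\frac1\varepsilon)$. Evaluate all allocations produced, over all guesses, to within additive error $\varepsilon$, and return the best. Lemma 2 gives the running time. ∎

**Corollary 1.** *If all weights are below $\varepsilon/T=\Theta(\varepsilon^2/(k\log m))$, the configuration LP has integrality gap $1+O(\varepsilon\ln\frac1\varepsilon)$. An allocation attaining this bound can be found in time polynomial in $L$, $k$ and $1/\varepsilon$.*

*Proof.* Take $\theta=\varepsilon/T$. No agent is heavy, so Guess-LP is the configuration LP. At most $2T$ agents lose value in the rounding, and their total weight is at most $2\varepsilon$. ∎

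## 4 An Exact Algorithm for Lexicographic Valuations

**Theorem 2 (Exact algorithm).** *Suppose the valuations are weakly lexicographic and no agent gives the same positive value to more than $\tau$ goods. Then an allocation of maximum weighted Nash welfare can be computed in time $(\tau+1)^{O(n^2)}m^{O(n)}\mathrm{poly}(L)$.*

We use one consequence of optimality. Let $u$ be the utility vector of an optimal allocation. Suppose some reallocation lowers $u_i$ by $a\in(0,u_i)$, raises $u_j$ by $b>0$, and changes no other utility. Then
$$\frac{w_ia}{u_i-a}\ \ge\ w_i\ln\frac{u_i}{u_i-a}\ \ge\ w_j\ln\frac{u_j+b}{u_j}\ \ge\ \frac{w_jb}{u_j+b}.\tag{7}$$
The outer inequality is equivalent to the linear condition
$$\frac{u_i}{w_ia}-\frac{u_j}{w_jb}\le\frac1{w_i}+\frac1{w_j}.\tag{8}$$

### 4.1 The dynamic program

**Ordering the goods.** Guess the best good $f_i$ of each agent in an optimal allocation, and give it to that agent. There are at most $m^n$ guesses. For every other good, define
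$$p_g=\max\{w_jv_j(g)/v_j(f_j):\ v_j(g)\le v_j(f_j)\}.$$
Agent $i$ is *eligible* for $g$ if $0<v_i(g)\le v_i(f_i)$ and $w_iv_i(g)/v_i(f_i)\ge p_g/m$. We reject a guess if some good has no eligible agent.

For the correct guess, the optimal allocation gives each good to an eligible agent. Indeed, let $i$ hold $g$, and let $j\ne i$ attain the maximum defining $p_g$. Apply (7) to the transfer of $g$, using $u_i-a\ge v_i(f_i)$ and $u_j+b\le m\,v_j(f_j)$.

Sort the remaining goods as $g_1,\dots,g_{m-n}$ in nonincreasing order of $p_g$.

**States.** A *state* at step $q$ assigns the *processed* goods $g_1,\dots,g_q$ to eligible agents. Let $s_i$ be the resulting utility of $i$, including $f_i$. Let $R_i$ be the value to $i$ of all unprocessed goods for which it is eligible.

A *class* is a pair $(i,a)$ such that $i$ is eligible for a processed good of value $a$. Let $t(i,a)\le\tau$ be the number of such goods. The classes depend on the step but not on the state.

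The *exchange graph* of a state has the classes as its nodes, and two kinds of arcs.

- For each processed good $g$ held by $i$ and each other eligible agent $j$, there is a *transfer arc* $(i,v_i(g))\to(j,v_j(g))$.
- For $a>a'$, there is a *descent arc* $(i,a)\to(i,a')$.

**Definition 1.** A state is *admissible* if both of the following hold.

1. No directed cycle contains a descent arc.
2. There is a *witness* $u$, with $s_i\le u_i\le s_i+R_i$ for all $i$, that satisfies (8) whenever a path of transfer arcs leads from $(i,a)$ to $(j,b)$ with $i\ne j$.

Admissibility can be tested by graph search and linear programming.

**Lemma 5.** *A state that extends to an optimal allocation through eligible assignments is admissible.*

*Proof.* The transfer arcs of a simple path or cycle have distinct tails, so they correspond to distinct goods. We can therefore carry out all of these transfers in the optimal allocation.

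For a cycle, each agent's utility changes by the sum of $a-a'$ over its descent arcs on the cycle. A descent arc would thus give a Pareto improvement. For a path of transfer arcs from $(i,a)$ to $(j,b)$, agent $i$ loses $a$, agent $j$ gains $b$, and no other utility changes. Hence the optimal utility vector is a witness. ∎

**The algorithm.** Start with the empty state. At each step, extend every stored state in all eligible ways. Discard inadmissible states, and keep one state for each utility vector $s$. Return the best complete allocation over all guesses.

For the correct guess, some stored state always extends to an optimal allocation. This follows from Lemma 5, because states with equal utility vectors can be completed in the same ways.

### 4.2 Counting admissible states

Fix a step $q\ge1$, and fix a witness for every admissible state. Put $z_i=p_{g_q}v_i(f_i)/w_i$. Among the goods for which $i$ is eligible, the processed ones are worth at least $z_i/m$, and the unprocessed ones are worth at most $z_i$. Call a class $(i,a)$ *low* if $a\le z_i$.

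Two classes $(i,a)$ and $(j,b)$ with $i\ne j$ form a *link* at $u$ if (8) holds in both directions, that is, if
$$\Big|\frac{u_i}{w_ia}-\frac{u_j}{w_jb}\Big|\le\frac1{w_i}+\frac1{w_j}.\tag{9}$$
Suppose $(a,b)$ and $(a',b')$ are links between $i$ and $j$, with $a\le a'$ and $b\ge b'$. The expression inside the absolute value for $(a,b')$ lies between its values for these two links. Hence $(a,b')$ is also a link. It follows that two agents with a link have a *least link*, which is smallest in both coordinates.

The *signature* of an admissible state records:

1. which inequalities (8), over all ordered pairs of classes of different agents, its witness satisfies;
2. the number of goods held in each low class;
3. for each pair of agents with a link, the numbers of goods held in the two classes of their least link, and in the next higher class of each agent, if there is one.

The first item determines the links, and hence which classes the third item refers to.

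**Lemma 6.** *There are $(\tau+1)^{O(n^2)}m^{O(n)}$ signatures.*

*Proof.* The first item is a membership pattern for at most $(nm)^2$ half-spaces in $\mathbb R^n$. Since $n\le m$, there are $m^{O(n)}$ such patterns. The third item records at most $2n^2$ numbers in $\{0,\dots,\tau\}$.

For the second item, let $a_1>\dots>a_h$ be the values of the low classes of agent $i$, with multiplicities $t_1,\dots,t_h$. Put $Y_c=\sum_{e\ge c}t_ea_e$. The weakly lexicographic property gives $a_c\ge Y_{c+1}$, so $Y_c\ge(t_c+1)Y_{c+1}$. Also, $Y_h\ge(t_h+1)a_h/2$. Therefore
$$\prod_c(t_c+1)\le 2Y_1/a_h\le2m^2 .$$
The second item thus has at most $(2m^2)^n$ possibilities. ∎

**Lemma 7.** *Two admissible states with the same signature hold the same number of goods in every class.*

*Proof.* Let $A$ and $A'$ be the states, with witnesses $u$ and $u'$. Let $D(i,a)$ be the number of goods held in class $(i,a)$ under $A'$ minus the number under $A$. Suppose that $D$ is not identically zero.

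If agent $i$ has a class with $D\ne0$, call the highest one $(i,a_i^*)$ its *leading class*. Call $i$ a *winner* if $D(i,a_i^*)>0$, and a *loser* otherwise.

*A margin.* A leading class is not low. Hence all goods counted in $R_i$ are worth less than $a_i^*$, and the weakly lexicographic property gives
$$a_i^*\ge R_i+\sum_{a<a_i^*}t(i,a)\,a.$$
For a winner, it follows that
$$u'_i-u_i\ \ge\ a_i^*-\sum_{\substack{a<a_i^*\\D(i,a)\ne0}}t(i,a)\,a-R_i\ \ge\sum_{\substack{a<a_i^*\\D(i,a)=0}}t(i,a)\,a.\tag{10}$$
For a loser, the same bound holds for $u_i-u'_i$.

*Linked agents move together.* Let $(i,a)$ and $(j,b)$ form a link, with $D\ne0$ at both. We claim that $i$ and $j$ are both winners or both losers.

Let $(a_0,b_0)$ be their least link, so $a\ge a_0$. Class $(i,a)$ is not recorded in the signature, because $D(i,a)\neq0$. It therefore lies strictly above both $a_0$ and the next higher class of $i$. These two classes have $D=0$, so the margin in (10) exceeds $2a_0$. In the same way, the margin of $j$ exceeds $2b_0$.

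If one agent were a winner and the other a loser, the quantity $u_i/(w_ia_0)-u_j/(w_jb_0)$ would change by more than $2/w_i+2/w_j$ between $u$ and $u'$. Both witnesses satisfy (9) for $(a_0,b_0)$, so this is impossible. The claim follows.

*An improving cycle.* Exchanging $A$ and $A'$ if necessary, assume that there is a winner. For each good whose holder differs in the two states, draw an arc from its class under $A$ to its class under $A'$. These are transfer arcs for $A$, and their reversals are transfer arcs for $A'$. At every class, in-degree minus out-degree equals $D$.

Consequently, the leading class $(j,a_j^*)$ of any winner is reached along these arcs from some class $(i,a)$ with $D(i,a)<0$. If $i\ne j$, the path gives (8) at $u$, and the reversed path gives the opposite inequality at $u'$. The witnesses satisfy the same inequalities, so the two classes form a link. Thus $i$ is a winner, as it also is when $i=j$.

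Since $D(i,a)<0$, we have $a<a_i^*$, so there is a descent arc from $(i,a_i^*)$ to $(i,a)$. Hence, in the exchange graph of $A$, every winner's leading class is reached from some winner's leading class by a walk that begins with a descent arc. Following these walks backwards gives a closed walk, and hence a cycle, containing a descent arc. This contradicts the admissibility of $A$. ∎

By Lemmas 6 and 7, the algorithm stores $(\tau+1)^{O(n^2)}m^{O(n)}$ states at each step. This proves Theorem 2.

## 5 Hardness Results

All weights in this section are equal.

### 5.1 Exact optimization

**Theorem 3.** *Deciding whether the maximum Nash product reaches a given threshold is W[1]-hard with parameter $n$, even for valuations that are both ordered and doubling. Unless ETH fails, it cannot be decided in time $f(n)L^{o(n/\log n)}$ for any function $f$.*

We reduce from Partitioned Subgraph Isomorphism. The input is a pattern graph with $h$ edges and no isolated vertices, and a host graph with one vertex class for each pattern vertex. The task is to choose one vertex from each class so that every pattern edge is present. This problem contains Multicolored Clique and is W[1]-hard with parameter $h$. Marx [19] proved that, under ETH, it cannot be solved in time $f(h)\,|\text{host}|^{o(h/\log h)}$.

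Introduce a variable for each vertex and each edge of the pattern, and require each chosen edge to have the chosen endpoints. This gives $K\le3h$ variables and $C=2h$ constraints. Constraint $c$ has the form $x_{j'}=\varphi_c(x_j)$ with $j\ne j'$. By padding, we may assume that every variable has domain $[d]$ with $d\ge2$.

**Agents and scales.** Variable $j$ has two agents $P_j$ and $Q_j$. Each constraint has two agents, called its *checkers*. Thus $n=2K+2C=O(h)$. Define
$$a_{j,t}=16^{\,t-(j+1)d-3n}\qquad(j\in[K],\ t\in[d]).$$
Let $\alpha$ be the smallest of these numbers, and let $\eta=\alpha^2/(10d)$. Let $\delta$ be the largest power of $16$ that is at most $\eta^2$. Below, $O(\cdot)$ hides absolute constants.

**Signals.** Put $\Lambda=3d^2$ and $\delta_c=16^{-4\Lambda c}\delta$ for $c\in[C]$. For the constraint $x_{j'}=\varphi_c(x_j)$, define four *signals* on $[d]$:
$$\begin{aligned}
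A(x)&=\delta_c16^{\,2dx+d+1-\varphi_c(x)},& B(y)&=\delta_c16^{\,3\Lambda+y},\\
A'(x)&=\delta_c16^{\,\Lambda+2dx+\varphi_c(x)},& B'(y)&=\delta_c16^{\,2\Lambda+d+1-y}.
\end{aligned}$$
Signals $A,A'$ belong to variable $j$, and $B,B'$ belong to variable $j'$. Signals $A,B$ belong to the first checker, and $A',B'$ belong to the second. Signal $B'$ is decreasing and the others are increasing. Over all constraints, the signal values are distinct powers of $16$ not exceeding $\delta$.

With $\kappa=\delta_c^2\,16^{3\Lambda+2dx+d+1}$, we have
$$A(x)B(y)=\kappa\,16^{\,y-\varphi_c(x)},\qquad A'(x)B'(y)=\kappa\,16^{\,\varphi_c(x)-y}.$$
Define
$$G_c(x,y)=\frac{1+A(x)+B(y)}{(1+A(x))(1+B(y))}\cdot\frac{1+A'(x)+B'(y)}{(1+A'(x))(1+B'(y))}.$$
The first factor equals $1-AB/((1+A)(1+B))$, and the second has the same form. Hence
$$G_c(x,\varphi_c(x))\ge1-2\kappa,\qquad G_c(x,y)\le1-4\kappa\quad\text{for }y\ne\varphi_c(x).\tag{11}$$

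**Small goods.** Each small good has a *size* and two *designated* agents. Every other agent values it at half its size.

- *Selectors.* For each $j$ and $t$, there is a good of size $a_{j,t}$. Agent $P_j$ values it at $a_{j,t}$. Agent $Q_j$ values it at a number $q_{j,t}$ chosen below.
- *Increasing signals.* For an increasing signal $F$ of variable $j$ and each $s\in[d]$, there is a good of size $F(s)-F(s-1)$, where $F(0)=0$. The signal's checker values it at its size. Agent $P_j$ values it at $1+a_{j,s}/2$ times its size.
- *Decreasing signals.* For a decreasing signal $F$ of variable $j$ and each $s\in[d]$, there is a good of size $F(s)-F(s+1)$, where $F(d+1)=0$. The signal's checker values it at its size. Agent $Q_j$ values it at $1-2a_{j,s}$ times its size.

**Anchors.** Number the agents $1,\dots,n$, and add goods $f_1,\dots,f_n$. Agent $i$ values $f_e$ at $16^{i-e}/2$ for $e\ne i$. It values $f_i$ at $1$, except that $Q_j$ values its own anchor at $1-\sum_tq_{j,t}$.

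**Intended allocations.** An assignment $x$ defines an allocation as follows. Every agent gets its own anchor. Agent $P_j$ gets selector $(j,x_j)$, and $Q_j$ gets the other selectors of $j$. From a signal $F$ of variable $j$, the checker gets the goods $s\le x_j$ if $F$ is increasing, and the goods $s\ge x_j$ if $F$ is decreasing. These are worth exactly $F(x_j)$ to the checker. The other designated agent gets the rest of the signal's goods.

Let $r_j(t)$ and $r'_j(t)$ be the values that $P_j$ and $Q_j$ obtain from signal goods when $x_j=t$. Put
$$\Gamma_j(t)=\prod_{F\text{ of }j}(1+F(t))\prod_{c:\ x_{j'}=\varphi_c(x_j)}G_c(t,\varphi_c(t)),$$
where the second product is over the constraints whose argument is $x_j$. Define $q_{j,t}$ by
$$\big(1+a_{j,t}+r_j(t)\big)\big(1-q_{j,t}+r'_j(t)\big)=\frac{1+\eta}{\Gamma_j(t)}.$$
The numbers $r_j(t)$, $r'_j(t)$ and $\Gamma_j(t)-1$ are all $O(\delta)$. Therefore
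$$q_{j,t}=\frac{a_{j,t}-\eta}{1+a_{j,t}}+O(\delta).\tag{12}$$
By construction, the Nash product of the intended allocation is exactly
$$(1+\eta)^K\prod_c\frac{G_c(x_j,x_{j'})}{G_c(x_j,\varphi_c(x_j))}.\tag{13}$$

All numbers have polynomial length. Each small good is associated with its own power of $16$, namely $a_{j,t}$ or $F(s)$, and every agent values it at between $0.4$ and $1.1$ times that power. Each agent values all small goods together at no more than $16^{-3n}$. For every agent, the anchor values decrease by a factor of at least $8$ from each anchor to the next. Hence the instance is ordered and doubling.

**Lemma 8.** *Every optimal allocation is intended.*

*Proof.* We treat the goods in decreasing order of scale.

*Anchors.* If some agent has no anchor, another agent has two. Transferring the worse of the two at most halves the donor's utility and more than doubles the recipient's. So each agent has exactly one anchor.

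The factors $16^{i-e}$ multiply to $1$ over any permutation. Hence a permutation other than the identity gives a Nash product of at most $\frac14(1+16^{-2n})^n<\frac12$. The identity gives more than $\frac12$. Thus each agent has its own anchor, and all utilities are within $16^{-3n}$ of $1$.

*Designated agents.* If $i$ holds a small good $g$, optimality implies
$$\frac{v_e(g)}{u_e}\le\frac{v_i(g)}{u_i-v_i(g)}\qquad\text{for every agent }e.\tag{14}$$
Hence every small good goes to one of its designated agents.

*Selectors.* Fix $j$ and omit it from the notation. Let $S$ index the selectors held by $P$, and put $a(S)=\sum_{t\in S}a_t$. Ignoring signal goods, the product of the utilities of $P$ and $Q$ is
$$\Pi(S)=(1+a(S))\Big(1-\sum_{t\in S}q_t\Big).$$
We have $\Pi(\emptyset)=1$. By (12), $\Pi(S)=1+\eta+O(\delta)$ when $|S|=1$. When $|S|\ge2$, (12) gives
$$\Pi(S)\le1-\sum_{t\in S}\frac{a_t\,(a(S)-a_t)}{1+a_t}+4d\eta\le1-\alpha^2+4d\eta<1 .$$
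Signal goods change the Nash product by a factor of $1+O(n\delta)$, and $n\delta\le n\eta^2$ is negligible compared with $\eta$. Thus each $P_j$ holds exactly one selector. Call its index $x_j$.

*Signal goods.* Let $t=x_j$. Every checker has utility $1+O(\delta)$, while
$$u_{P_j}=1+a_{j,t}+O(\delta),\qquad 1/u_{Q_j}=1+a_{j,t}+O(\eta).$$
For good $s$ of a signal of $j$, divide the value-to-utility ratio of $P_j$ or $Q_j$ by that of the checker.

For an increasing signal, the quotient is $(1+a_{j,s}/2)/(1+a_{j,t})+O(\delta)$. It is at most $1-\alpha/4$ if $s\le t$, and at least $1+\alpha/4$ otherwise.

For a decreasing signal, the quotient is $(1-2a_{j,s})(1+a_{j,t})+O(\eta)$. It is at most $1-\alpha/4$ if $s\ge t$, and at least $1+\alpha/4$ otherwise.

The good is worth $O(\delta)$, so (14) forces its intended holder in each case. ∎

By Lemma 8, (11) and (13), the maximum Nash product is at least $(1+\eta)^K$ exactly when all constraints can be satisfied. Since $n=O(h)$, Theorem 3 follows.

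### 5.2 Approximation schemes

Gap-ETH [9, 18], together with the standard linear-size reduction to bounded occurrence [21], gives constants $c,\beta>0$ and $\Delta$ with the following property. Consider 3-CNF formulas on $\nu$ variables in which each variable occurs in at least one and at most $\Delta$ clauses. No algorithm running in time $O(2^{c\nu})$ distinguishes satisfiable formulas from those in which every assignment violates a $\beta$ fraction of the clauses.

**Theorem 4.** *Under Gap-ETH, no algorithm computes a $(1-\varepsilon)$-approximation to Nash welfare for ordered additive valuations in time $f(\varepsilon)L^{o(1/\varepsilon)}$. In particular, there is no EPTAS.*

*Proof.* Take a formula with $C$ clauses, so $\nu/3\le C\le\Delta\nu$. Fix a small rational $\gamma>0$, and put $J=\Delta\nu$. Create one agent for each of the $2\nu$ literals.

There is one *big* good for each variable $j$. Its two literals value it at $2^{1-j}H$, and all other agents value it at $2^{-j}H$, where $H=2^{\nu+1}J/\gamma^2$.

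There are also $J$ *batches* of goods. Batch $e$ has $M_e$ goods, where $M_1=\lceil1/\gamma\rceil$ and $M_{e+1}=\lceil(1+\gamma)M_e\rceil$. Associate the first $C$ batches with the clauses. A good in batch $e$ is worth $(1+\gamma)/M_e$ to the literals of the associated clause, if there is one, and $1/M_e$ to everyone else.

The instance is ordered, with the big goods first and the batches in their given order. Its length is $2^{O(\gamma\nu)}\mathrm{poly}(\nu)$. Put $W=\sum_j\ln(2^{1-j}H)+\nu\ln\Delta$.

Suppose the formula is satisfiable. Give each big good to the false literal of its variable. Give each clause batch to a true literal of that clause. Distribute the other batches so that each true literal gets exactly $\Delta$ batches. Using $\ln(1+z)\ge z-z^2/2$, the logarithm of the Nash product is at least
$$W+\gamma C/\Delta-\gamma^2\nu/2 .$$

Now suppose every assignment violates at least $\beta C$ clauses, and take an optimal allocation. The big goods go to distinct agents, by the transfer argument used for anchors in Lemma 8. Let $\mu$ be the number of big goods not held by a literal of their own variable. Each of these costs a factor of $2$. Batches raise the logarithmic utility of each holder of a big good by at most $\gamma^2$.

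Consider the $\nu$ agents without a big good. Apart from $\mu$ variables, each variable has at most one literal among them. They therefore occur in at most $(1-\beta)C+\Delta\mu$ clauses, and their total utility is at most $J+\gamma((1-\beta)C+\Delta\mu)$. By the AM–GM inequality, the logarithm of the Nash product is at most
$$W-\mu\ln2+\gamma^2\nu+\gamma(1-\beta)C/\Delta+\gamma\mu\ \le\ W+\gamma(1-\beta)C/\Delta+\gamma^2\nu .$$

For small $\gamma$, the two bounds differ by $\Omega(\gamma\nu)$. There are $2\nu$ agents, so a $(1-\varepsilon)$-approximation with $\varepsilon=\Theta(\gamma)$ distinguishes the two cases. For a small enough constant $\gamma$, the assumed algorithm would do so in time $O(2^{c\nu})$, a contradiction. ∎

## 6 Conclusion and Future Directions

A common order gives a PTAS for weighted Nash welfare without any assumption on the values. Large gaps give an exact algorithm for a constant number of agents without any common order. Under standard hypotheses, the first algorithm cannot be made an EPTAS, and the second cannot be made fixed-parameter tractable.

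Our results do not determine the best approximation ratio for lexicographic or additive valuations with arbitrarily many rankings. That remains the main open problem. It would also be useful to know whether the PTAS extends to single-peaked valuations or to other $p$-means, and whether the exponent $O(n)$ can be achieved in the presence of ties.
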